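\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{sas}{Standing Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\MCE}{\operatorname{MCE}}

\title[A short proof of the structure theorem]{A short proof of the structure theorem for
$C^*$-algebras of finite higher-rank graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pask, Sierakowski and Sims showed that if no cycle in a finite, locally convex $k$-graph has an
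entrance, then its $C^*$-algebra is an explicit direct sum of matrix algebras over tori. We give a
short proof from the Cuntz--Krieger relations, using one unitary representation of a free abelian
group for each initial cycle. We also recover their criterion for stable finiteness and their
computation of stable rank in the stably finite and cofinal cases.
\end{abstract}

\maketitle

\section*{Introduction}

Rieffel's stable rank \cite{Rie} measures the dimension of a $C^*$-algebra, and its exact value is
usually hard to find. For the $C^*$-algebras of the higher-rank graphs of Kumjian and Pask
\cite{KP}, it was studied by Pask, Sierakowski and Sims \cite{PSS}. They proved the following for a
finite, locally convex $k$-graph $\Lambda$.
\begin{enumerate}
\item If no cycle in $\Lambda$ has an entrance, then $C^*(\Lambda)$ is a direct sum of algebras
  $M_n(C(\TT^\ell))$, one for each class of initial cycles, with $n$ and $\ell$ given explicitly
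  by the graph. This determines the stable rank.
\item If some cycle has an entrance, then $C^*(\Lambda)$ is not stably finite. If $\Lambda$ is
  also cofinal, then $C^*(\Lambda)$ is properly infinite and has infinite stable rank.
\end{enumerate}
The central result is the structure theorem~(1), which sharpens a description up to Morita
equivalence due to Evans and Sims \cite[Proposition~5.9]{ES}. It is an input to recent work of Pask
\cite{Pask}, and related finiteness questions for Kumjian--Pask algebras are treated in \cite{HLM}.
The purpose of this note is to simplify its proof.

The only earlier proof that we know is spread over two papers. In \cite{PSS}, four preparatory
lemmas lead to a system of matrix units, which reduces the theorem to the corners at initial
cycles. That the periods of an initial cycle form a group is taken from \cite[Lemma~5.8]{ES}, and
the corners are identified by appeal to the proof of \cite[Proposition~5.9]{ES}. A further argument
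with shift maps on the path space gives the dimensions of the tori \cite[Proposition~3.3]{PSS}.

Our proof treats all the paths of a given degree along an initial cycle at once. If the cycle has
$\ell$ colours and vertex set $H$, then the sums
\[
U_n=\sum_{\lambda\in H\Lambda^n}s_\lambda
\]
generate a unitary representation of $\ZZ^\ell$ which permutes the projections $s_w$, $w\in H$,
transitively. The set of periods is the stabiliser of one of these projections. It is therefore a
group, and it has rank $\ell$ because $H$ is finite. The corner is generated by the restriction of
$U$ to this stabiliser, so it is commutative. Thus one lemma replaces the separate arguments for
the group, its rank and the corner. Conjugation by a single row of partial isometries then gives
the theorem. We use no result of \cite{ES} or \cite{PSS}, and no uniqueness theorem, groupoid model
or Morita equivalence. The facts about $C^*(\Lambda)$ that we quote are the three basic ones in
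Section~\ref{sec.alg}.

Several ingredients are borrowed. Initial cycles, their periodicity groups and the pigeonhole
argument of Lemma~\ref{lem.long} are due to Evans and Sims \cite{ES}. Reading off the matrix sizes
from a decomposition of the unit over long paths is the strategy of \cite{PSS}. Using the gauge
action to obtain a full spectrum is standard for directed graphs; see \cite{aHR, KPR} for cycles in
that setting. Unitaries assembled from cycles in special classes of $k$-graphs appear, for example,
in \cite[Section~3]{PRRS} and \cite[Theorem~4.5]{AGGL}.

Section~\ref{sec.back} fixes notation. Section~\ref{sec.finite} contains the structure theorem
(Theorem~\ref{thm.structure}), the formula for stable rank and the criterion for stable finiteness.
For completeness, Sections \ref{sec.one}~and~\ref{sec.cofinal} cover stable rank one and the
cofinal case. Our proofs of the statements in~(2) are condensed forms of those in \cite{PSS}.

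\section{Background}\label{sec.back}

This section collects the definitions and the quoted results that we need.

\subsection{Projections and stable rank}\label{sec.sr}
Let $A$ be a unital $C^*$-algebra. We write $[p]$ for the Murray--von Neumann class of a projection
in a matrix algebra over $A$. Classes are added by direct sum, and $[p]\le[q]$ means that $p$ is
equivalent to a subprojection of $q$. A projection equivalent to one of its proper subprojections
is \emph{infinite}. We call $A$ \emph{stably finite} if no $M_n(A)$ has an infinite unit, and
\emph{properly infinite} if $2[1]\le[1]$.

The \emph{stable rank} $sr(A)$ is the least $n$ for which the $n$-tuples generating $A$ as a left
ideal are dense in $A^n$, and is $\infty$ when no such $n$ exists. From the definition,
$sr(A\oplus B)=\max\{sr(A),sr(B)\}$. By \cite[Proposition~1.7 and Theorem~6.1]{Rie},
\begin{equation}\label{eq.sr}
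sr\big(M_n(C(\TT^\ell))\big)=\big\lceil \lfloor \ell/2\rfloor/n\big\rceil+1,
\end{equation}
where $\TT^0$ is a point. Properly infinite algebras have infinite stable rank
\cite[Proposition~6.5]{Rie}.

\subsection{Higher rank graphs}
A \emph{$k$-graph} is a nonempty countable category $\Lambda$ with a functor $d:\Lambda\to\NN^k$
such that each morphism of degree $m+n$ is uniquely a product $\alpha\beta$ with $d(\alpha)=m$ and
$d(\beta)=n$. Morphisms are called \emph{paths}, and $r$, $s$ are the range and source maps. Put
$\Lambda^n=d^{-1}(n)$. The elements of $\Lambda^0$ are \emph{vertices}, and those of
$\Lambda^{e_i}$ are \emph{edges of colour $i$}. For $m\le n\le d(\lambda)$, the segment of
$\lambda$ between degrees $m$ and $n$ is written $\lambda(m,n)$, and $\lambda(m)=\lambda(m,m)$. For
$E\subseteq\Lambda$ and a vertex or set of vertices $H$, put $HE=E\cap r^{-1}(H)$ and
$EH=E\cap s^{-1}(H)$. A vertex $v$ \emph{receives} colour $i$ if $v\Lambda^{e_i}\neq\emptyset$. Set
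\begin{align*}
\Lambda^{\le n}&=\{\lambda: d(\lambda)\le n,\text{ and } d(\lambda)_i=n_i
   \text{ if $s(\lambda)$ receives colour }i\},\\
\MCE(\lambda,\nu)&=\{\rho\in\Lambda^{d(\lambda)\vee d(\nu)}:
   \rho(0,d(\lambda))=\lambda,\ \rho(0,d(\nu))=\nu\}.
\end{align*}
We call $\Lambda$ \emph{finite} if every $\Lambda^n$ is finite. It is \emph{locally convex} if, for
every edge $f$, the vertex $s(f)$ receives each colour received by $r(f)$, except possibly the
colour of $f$.

\begin{sas}
Throughout, $\Lambda$ is a finite, locally convex $k$-graph, and
$N=(|\Lambda^0|,\dots,|\Lambda^0|)\in\NN^k$.
\end{sas}

\subsection{The \texorpdfstring{$C^*$}{C*}-algebra of a higher rank graph}\label{sec.alg}
The algebra $C^*(\Lambda)$ is universal for elements $s_\lambda$, $\lambda\in\Lambda$, subject to
these relations:
\begin{itemize}
\item[(CK1)] the $s_v$, $v\in\Lambda^0$, are pairwise orthogonal projections;
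\item[(CK2)] $s_\alpha s_\beta=s_{\alpha\beta}$ if $s(\alpha)=r(\beta)$;
\item[(CK3)] $s_\lambda^*s_\lambda=s_{s(\lambda)}$;
\item[(CK4)] $s_v=\sum_{\lambda\in v\Lambda^{\le n}}s_\lambda s_\lambda^*$ for $v\in\Lambda^0$,
  $n\in\NN^k$.
\end{itemize}
Its unit is $\sum_v s_v$. Projections whose sum is $1$ are pairwise orthogonal, so for each $n$,
\begin{equation}\label{eq.unit}
\sum_{\lambda\in\Lambda^{\le n}}s_\lambda s_\lambda^*=1
\quad\text{and}\quad
s_\lambda^*s_\nu=\delta_{\lambda,\nu}s_{s(\lambda)}\quad(\lambda,\nu\in\Lambda^{\le n}).
\end{equation}
We use three standard facts.
\begin{itemize}
\item[(F1)] Every $s_\lambda$ is nonzero \cite[Theorem~3.15]{RSY}.
\item[(F2)] We have $s_\lambda^*s_\nu=\sum_{\lambda\alpha=\nu\beta\in\MCE(\lambda,\nu)}
  s_\alpha s_\beta^*$, and so the elements $s_\alpha s_\beta^*$ with $s(\alpha)=s(\beta)$ span a
  dense subspace of $C^*(\Lambda)$ \cite[Proposition~3.5 and Remarks~3.8]{RSY}.
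\item[(F3)] By universality, each $z\in\TT^k$ gives a \emph{gauge automorphism} $\gamma_z$ with
  $\gamma_z(s_\lambda)=z^{d(\lambda)}s_\lambda$, where $z^n=\prod_i z_i^{n_i}$.
\end{itemize}

\subsection{Initial cycles}
For $I\subseteq\{1,\dots,k\}$, let $\NN^I$ and $\ZZ^I$ consist of the vectors in $\NN^k$ and
$\ZZ^k$ that vanish off $I$. Suppose that $r(\mu)=s(\mu)$, and let $I_\mu=\{i:d(\mu)_i>0\}$ be the
set of colours of $\mu$. For $m\le n$ in $\NN^{I_\mu}$, the path $\mu^j(m,n)$ is the same for all
large $j$. We denote it by $\mu^\infty(m,n)$, and put $\mu^\infty(m)=\mu^\infty(m,m)$. Since
$\mu^{j+1}=\mu\mu^j$,
\begin{equation}\label{eq.period}
\mu^\infty(m+d(\mu))=\mu^\infty(m).
\end{equation}
An \emph{entrance} to $\mu$ is a path $\tau\in r(\mu)\Lambda$ with $d(\tau)\in\NN^{I_\mu}$ and
$\tau\ne\mu^\infty(0,d(\tau))$. We call $\mu$ a \emph{cycle} if $d(\mu)\neq0$; a vertex never has
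an entrance. Following \cite{ES, PSS}, we call $\mu$ an \emph{initial cycle} if $r(\mu)$ receives
no colour outside $I_\mu$, and here $d(\mu)=0$ is allowed. For $\mu$ in the set $\IC(\Lambda)$ of
initial cycles, put
\begin{align*}
(\mu^\infty)^0&=\{\mu^\infty(m):m\in\NN^{I_\mu}\},\\
G_\mu&=\{m-n: m,n\in\NN^{I_\mu},\ \mu^\infty(m)=\mu^\infty(n)\},
\end{align*}
and write $\mu\sim\nu$ when $(\mu^\infty)^0=(\nu^\infty)^0$. If no cycle has an entrance, then
$G_\mu$ is a group, as Lemma~\ref{lem.corner} will show. Its rank is denoted $\ell_\mu$.

\begin{remark}\label{rmk.vertices}
In \cite{PSS} the set $(\mu^\infty)^0$ is described using only the vertices $\mu(m)$ with
$m\le d(\mu)$. The two descriptions agree once $\mu$ is replaced by a large power. The one above
is the one used in the examples of \cite{PSS}, and the structure theorem requires it; see
Example~\ref{ex.six}.
\end{remark}

\section{The structure theorem and the stably finite case}\label{sec.finite}

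Three lemmas precede the theorem. The first lists the paths whose range is on an initial cycle.

\begin{lemma}\label{lem.paths}
Suppose that $\Lambda$ has no cycle with an entrance. Let $\mu\in\IC(\Lambda)$ and
$w\in(\mu^\infty)^0$. Then
\begin{enumerate}
\item $d$ maps $w\Lambda$ bijectively onto $\NN^{I_\mu}$;
\item $s(w\Lambda)=(\mu^\infty)^0$; and
\item $s_\lambda s_\lambda^*=s_w$ for every $\lambda\in w\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
By factorisation, the range of a path receives every colour occurring in that path. So each
$\tau\in r(\mu)\Lambda$ has degree in $\NN^{I_\mu}$, and since it is not an entrance,
$\tau=\mu^\infty(0,d(\tau))$. Write $w=\mu^\infty(m)$. Taking $\tau=\mu^\infty(0,m)\lambda$ for
$\lambda\in w\Lambda$ shows that
\[
w\Lambda=\{\mu^\infty(m,m+n):n\in\NN^{I_\mu}\}.
\]
This gives (1), and with \eqref{eq.period} it gives (2). By (1) and (2), the source of any path in
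$w\Lambda$ receives every colour in $I_\mu$. Hence
$w\Lambda^{\le d(\lambda)}=w\Lambda^{d(\lambda)}=\{\lambda\}$ for $\lambda\in w\Lambda$, and (3) is
(CK4).
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem.corner}
Suppose that $\Lambda$ has no cycle with an entrance, and let $\mu\in\IC(\Lambda)$. Then $G_\mu$ is
a subgroup of $\ZZ^{I_\mu}$ of index $|(\mu^\infty)^0|$, so that $\ell_\mu=|I_\mu|$, and
$s_{r(\mu)}C^*(\Lambda)s_{r(\mu)}\cong C(\TT^{\ell_\mu})$.
\end{lemma}

\begin{proof}
Put $v=r(\mu)$, $I=I_\mu$, $H=(\mu^\infty)^0$ and $P=\sum_{w\in H}s_w$. Let $n\in\NN^I$. By
Lemma~\ref{lem.paths}, the range map is a bijection $H\Lambda^n\to H$. The source map
$H\Lambda^n\to H$ is onto by \eqref{eq.period}, so it is also a bijection, since $H$ is finite. By
(CK3) and Lemma~\ref{lem.paths}(3), the initial projections of the terms of
\[
U_n=\sum_{\lambda\in H\Lambda^n}s_\lambda
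\]
therefore run once through $\{s_w:w\in H\}$, and so do their final projections. Hence $U_n$ is a
unitary in $PC^*(\Lambda)P$, and
\begin{equation}\label{eq.cov}
s_{r(\lambda)}U_n=s_\lambda=U_ns_{s(\lambda)}\qquad(\lambda\in H\Lambda^n).
\end{equation}
Unique factorisation gives $U_mU_n=U_{m+n}$, so $U$ extends to a unitary representation of
$\ZZ^I$.

By \eqref{eq.cov}, conjugation by $U$ is an action of $\ZZ^I$ on $\{s_w:w\in H\}$, and
$U_n^*s_vU_n=s_{\mu^\infty(n)}$ for $n\in\NN^I$. Thus the action is transitive. The $s_w$ are
distinct by (F1), so $m-n$ fixes $s_v$ exactly when $\mu^\infty(m)=\mu^\infty(n)$. In other words,
$G_\mu$ is the stabiliser of $s_v$. It is therefore a subgroup of index $|H|$, and has a basis
$g_1,\dots,g_\ell$ with $\ell=|I|$.

By (F2), the corner $B=s_vC^*(\Lambda)s_v$ is the closed span of the $s_\alpha s_\beta^*$ with
$\alpha,\beta\in v\Lambda$ and $s(\alpha)=s(\beta)$. For such a pair, $g=d(\alpha)-d(\beta)$ lies
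in $G_\mu$, and \eqref{eq.cov} gives $s_\alpha s_\beta^*=s_vU_gs_v=s_vU_g$. So $B$ is generated as
a unital $C^*$-algebra by its commuting unitaries $u_j=s_vU_{g_j}$. Hence $B\cong C(Y)$, where
$Y\subseteq\TT^\ell$ is their joint spectrum, and $Y\neq\emptyset$ because $s_v\ne0$.

Each $\gamma_z$ restricts to an automorphism of $B$ with $\gamma_z(u_j)=z^{g_j}u_j$, so $Y$ is
invariant under multiplication by $(z^{g_1},\dots,z^{g_\ell})$. Every point of $\TT^\ell$ has this
form, because linear independence of the $g_j$ makes $t\mapsto(t\cdot g_j)_j$ a surjection
$\RR^k\to\RR^\ell$. Therefore $Y=\TT^\ell$.
\end{proof}

The last lemma comes from the proof of \cite[Proposition~5.9]{ES}.

\begin{lemma}\label{lem.long}
For every $\lambda\in\Lambda^{\le N}$ there is an initial cycle $\mu$ with
$s(\lambda)\in s(r(\mu)\Lambda)$.
\end{lemma}

\begin{proof}
Let $h=|\Lambda^0|$, and let $I$ be the set of colours received by $s(\lambda)$. Then
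$d(\lambda)_i=h$ for $i\in I$, so $\lambda=\lambda_0\lambda_1\cdots\lambda_h$ with
$d(\lambda_j)=\sum_{i\in I}e_i$ for $j\ge1$. There are $0\le a<b\le h$ with
$s(\lambda_a)=s(\lambda_b)$, and then $\mu=\lambda_{a+1}\cdots\lambda_b$ has $r(\mu)=s(\mu)$ and
$I_\mu=I$. The remaining path $\lambda_{b+1}\cdots\lambda_h$ (a vertex if $b=h$) has range $r(\mu)$
and source $s(\lambda)$, and all its colours are in $I$. If $r(\mu)$ received a colour outside $I$,
then local convexity, applied edge by edge along this path, would show that $s(\lambda)$ receives
it too. So $\mu$ is an initial cycle.
\end{proof}

We can now prove \cite[Theorem~2.5]{PSS}, together with the formula for $\ell_\mu$ from
\cite[Proposition~3.3]{PSS}.

\begin{thm}[Structure theorem]\label{thm.structure}
Let $\Lambda$ be a finite, locally convex $k$-graph in which no cycle has an entrance. Then
\[
C^*(\Lambda)\cong\bigoplus_{[\mu]\in\IC(\Lambda)/\sim}
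M_{\Lambda^{\le N}(\mu^\infty)^0}\big(s_{r(\mu)}C^*(\Lambda)s_{r(\mu)}\big).
\]
Moreover $s_{r(\mu)}C^*(\Lambda)s_{r(\mu)}\cong C(\TT^{\ell_\mu})$, and $\ell_\mu$ is the number of
colours of $\mu$.
\end{thm}

\begin{proof}
Choose a set $R$ of representatives for $\sim$. By Lemma~\ref{lem.paths}(2), the set
$(\mu^\infty)^0=s(r(\mu)\Lambda)$ is determined by any one of its elements, so these sets are
pairwise disjoint as $\mu$ ranges over $R$. By Lemma~\ref{lem.long}, each
$\lambda\in\Lambda^{\le N}$ therefore has $s(\lambda)\in(\mu^\infty)^0$ for exactly one $\mu\in R$.
Put $v_\lambda=r(\mu)$, choose $\eta_\lambda\in v_\lambda\Lambda s(\lambda)$, and let
$t_\lambda=s_\lambda s_{\eta_\lambda}^*$. By \eqref{eq.unit} and Lemma~\ref{lem.paths}(3),
\[
\sum_{\lambda\in\Lambda^{\le N}}t_\lambda t_\lambda^*=1
\qquad\text{and}\qquad
t_\lambda^*t_\nu=\delta_{\lambda,\nu}s_{v_\lambda}.
\]
Hence $a\mapsto(t_\lambda^*at_\nu)_{\lambda,\nu}$ is a $*$-isomorphism of $C^*(\Lambda)$ onto the
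algebra of matrices $(b_{\lambda,\nu})$ with
$b_{\lambda,\nu}\in s_{v_\lambda}C^*(\Lambda)s_{v_\nu}$; its inverse is
$(b_{\lambda,\nu})\mapsto\sum t_\lambda b_{\lambda,\nu}t_\nu^*$. If $v_\lambda\ne v_\nu$, then
$s(v_\lambda\Lambda)$ and $s(v_\nu\Lambda)$ are disjoint, so
$s_{v_\lambda}C^*(\Lambda)s_{v_\nu}=0$ by (F2). This algebra of matrices is thus the stated direct
sum. The remaining assertions are in Lemma~\ref{lem.corner}.
\end{proof}

\begin{cor}[{\cite[Theorem~2.6]{PSS}}]\label{cor.sr}
If $\Lambda$ has no cycle with an entrance, then
\[
sr(C^*(\Lambda))=\max_{[\mu]\in\IC(\Lambda)/\sim}
\left\lceil\frac{\lfloor\ell_\mu/2\rfloor}{|\Lambda^{\le N}(\mu^\infty)^0|}\right\rceil+1.
\]
\end{cor}

\begin{proof}
Each $\Lambda^{\le N}(\mu^\infty)^0$ contains $r(\mu)\Lambda^{\le N}$, which is nonempty by (CK4)
and (F1). Apply \eqref{eq.sr} to each summand in Theorem~\ref{thm.structure}.
\end{proof}

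The structure theorem accounts for all the stably finite algebras of finite, locally convex
$k$-graphs.

\begin{prop}[{\cite[Proposition~2.7]{PSS}}]\label{prop.finite}
The following are equivalent:
\begin{enumerate}
\item some cycle in $\Lambda$ has an entrance;
\item $\MCE(\mu,\tau)=\emptyset$ for some cycle $\mu$ and some $\tau\in r(\mu)\Lambda$;
\item some projection in $C^*(\Lambda)$ is infinite;
\item $C^*(\Lambda)$ is not stably finite.
\end{enumerate}
When they hold, there are vertices $v$ and $w$ with $[s_v]+[s_w]\le[s_v]$.
\end{prop}

\begin{proof}
If $\tau$ is an entrance to $\mu$ and $jd(\mu)\ge d(\tau)$, then $\tau\neq\mu^j(0,d(\tau))$, so
$\MCE(\mu^j,\tau)=\emptyset$. Thus (1) implies (2). Given (2), put $v=r(\mu)$ and $w=s(\tau)$. By
(F2), $s_\mu s_\mu^*$ and $s_\tau s_\tau^*$ are orthogonal subprojections of $s_v$. They are
equivalent to $s_v$ and to $s_w\neq0$ respectively, which gives (3) and the final assertion. If $p$
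is infinite then so is $1=p+(1-p)$, so (3) implies (4). Matrix algebras over commutative
$C^*$-algebras are stably finite, so (4) implies (1) by Theorem~\ref{thm.structure}.
\end{proof}

\begin{example}\label{ex.six}
Let $\Lambda=(\ZZ/6\ZZ)\times\NN^2$, where $(a,n)$ has degree $n$, range $a$ and source
$a+n_1-n_2$. This is the $2$-graph $\Lambda_3$ of \cite[Example~2.12]{PSS}. Each vertex is the
range of one path of each degree, so no cycle has an entrance. The initial cycle $\mu=(0,(1,1))$
has $(\mu^\infty)^0=\Lambda^0$. The action in Lemma~\ref{lem.corner} is $g\cdot a=a+g_1-g_2$, so
$G_\mu=\{g\in\ZZ^2:g_1-g_2\in6\ZZ\}$, and $C^*(\Lambda)\cong M_6(C(\TT^2))$.

The vertices $\mu(m)$ with $m\le d(\mu)$ are just $0$, $1$ and $5$. If $\sim$ were defined using
only these, the six translates of $\mu$ would be inequivalent, although $C^*(\Lambda)$ has only one
summand. This explains Remark~\ref{rmk.vertices}.
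\end{example}

\section{The case of stable rank one}\label{sec.one}

The graphs whose algebras have stable rank one can be read off from Corollary~\ref{cor.sr}.

\begin{cor}[{\cite[Corollary~3.4]{PSS}}]
The algebra $C^*(\Lambda)$ has stable rank one exactly when no cycle has an entrance and every
initial cycle has at most one colour.
\end{cor}

\begin{proof}
If some cycle has an entrance, then the unit is infinite by Proposition~\ref{prop.finite}, so there
is a non-unitary isometry $S$. If $\|a-S\|<1$, then $S^*a$ is invertible, and so $a$ is not. Hence
$sr(C^*(\Lambda))>1$, since the invertibles are dense in a unital algebra of stable rank one
\cite[Proposition~3.1]{Rie}. If no cycle has an entrance, then the formula in
Corollary~\ref{cor.sr} gives $1$ exactly when every $\ell_\mu\le1$.
\end{proof}

\section{The cofinal case}\label{sec.cofinal}

We call $\Lambda$ \emph{cofinal} if, given vertices $u$ and $w$, we have
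$s(u\Lambda^{\le n})\subseteq s(w\Lambda)$ for some $n\in\NN^k$. Together with
Corollary~\ref{cor.sr}, the following theorem determines the stable rank whenever $\Lambda$ is
cofinal. The proof is the comparison argument of \cite{PSS}, written with inequalities so that no
complementary projections need to be tracked.

\begin{thm}[{\cite[Theorem~4.4]{PSS}}]
If $\Lambda$ is cofinal and some cycle has an entrance, then $C^*(\Lambda)$ is properly infinite,
and $sr(C^*(\Lambda))=\infty$.
\end{thm}

\begin{proof}
Take $v$ and $w$ as in Proposition~\ref{prop.finite}. By induction, $[s_v]+j[s_w]\le[s_v]$ for all
$j\in\NN$. For $\eta\in w\Lambda$ we have $[s_{s(\eta)}]=[s_\eta s_\eta^*]\le[s_w]$. So for each
vertex $u$, cofinality and (CK4) provide $n$ with
\[
[s_u]=\sum_{\lambda\in u\Lambda^{\le n}}[s_{s(\lambda)}]\le|u\Lambda^{\le n}|\,[s_w].
\]
Summing over $u$ gives $[1]\le c[s_w]$ for some $c\in\NN$. Hence
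$2[1]\le2c[s_w]\le[s_v]\le[1]$. Thus $C^*(\Lambda)$ is properly infinite, and so it has infinite
stable rank (Section~\ref{sec.sr}).
\end{proof}

\end{document}
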